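# A short proof of co-primeness for the discrete KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kanki, Mada, Mase and Tokihiro proved that two iterates of the nonlinear discrete KdV equation are co-prime whenever their sites differ by at least two in some coordinate. Their proof rests on the Laurent property, irreducibility and co-primeness for the bilinear form of the equation. We give a short direct proof, over any field, that uses none of these. The only cancellation needed comes from solving a first-order linear recurrence. The complete factorization of the iterates follows as a corollary.

## 1. Introduction

Let $K$ be a field and let $\delta\in K\setminus\{0,-1\}$. Hirota's discrete KdV equation [1] is

$$
\frac1{w_{m+1}^{n+1}}-\frac1{w_m^n}+\frac{\delta}{1+\delta}\left(w_m^{n+1}-w_{m+1}^n\right)=0\qquad(m\ge1,\ n\ge0).\tag{1}
$$

The initial values $w_m^0$ and $w_1^n$ are independent indeterminates over $K$, and each iterate is a rational function of them. Two nonzero rational functions $f_1/f_2$ and $g_1/g_2$, written in lowest terms, are *co-prime* if no two of $f_1,f_2,g_1,g_2$ have a common factor other than a monomial.

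**Theorem 1.** *If $|m-m'|\ge2$ or $|n-n'|\ge2$, then $w_m^n$ and $w_{m'}^{n'}$ are co-prime.*

### Previous results

Theorem 1 is an algebraic form of the singularity confinement observed by Grammaticos, Ramani and Papageorgiou [2]. Kanki, Mada and Tokihiro [4] proved a version in characteristic zero with one boundary set equal to $1$, and conjectured the statement for generic boundary values. For $\delta\neq-1/2$, Theorem 1 is the main theorem of Kanki, Mada, Mase and Tokihiro [5].

To my knowledge, theirs is the simplest previous proof in this generality. It has three parts.

1. The iterates of the *bilinear* equation are irreducible, pairwise co-prime Laurent polynomials. The Laurent property is due to Fomin and Zelevinsky [3]. The full statement is taken from [4], where it is proved by a simultaneous induction using six lemmas, including an identity on a $3\times5$ block of sites.
2. A non-monomial change of initial variables and a localization transfer this result to (1), up to an infinite family of possible extra common factors.
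3. A second bilinearization, with the axes interchanged, rules out the extra factors. This step needs $\delta\ne-1/2$.

Later work extends the Laurent approach to other equations and domains [6, 7, 8]. Closer in spirit to this note is Mase's theory of quad equations over $\mathbb C$ [9]. It derives singularity patterns from basic local computations within a general framework, and gives exact degrees for the discrete KdV equation among others.

### What is new

The contribution is the proof in Section 2, which replaces all three parts above. It works directly with (1), one irreducible polynomial at a time. It needs no bilinear equation, irreducibility argument or series expansion at a singularity. Its only prerequisite is unique factorization of polynomials.

The proof also covers $\delta=-1/2$. This is a minor gain, since rescaling $w$ over an extension of $K$ changes $\delta$. Section 3, which is not needed for Theorem 1, reverses the usual order of deduction and obtains a Laurent and irreducibility statement as a consequence.

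Several ingredients are known. Dependence on the newest initial variable is exploited in [4], and the supply of fresh initial variables is central to [9]. The axes are interchanged in [5]. Identity (4) below is a familiar rewriting of the equation (see, for example, [10]), and (6) is the classical recurrence for continuants. Formula (7) is a discrete counterpart of the squared-eigenfunction formula for a repeated Darboux transformation. Everything used is proved here.

## 2. Proof of Theorem 1

### The equation, column by column

Put $c=\delta/(1+\delta)\neq0$ and $u_{m,n}=1/w_{m+1}^n$ for $m,n\ge0$. Equation (1) becomes

$$
u_{m+1,n+1}=d_{m,n}+\frac{c}{u_{m+1,n}},\qquad\text{where}\quad d_{m,n}=u_{m,n}-\frac{c}{u_{m,n+1}}.\tag{2}
$$

From now on $c$ may be any nonzero element of $K$. Transposing the array $(u_{m,n})$ gives the same equation with $-c$ in place of $c$. By *column $m$* we mean the sequence $(u_{m,n})_{n\ge0}$.

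Write $x_m=u_{m,0}$ and $y_n=u_{0,n}$ for the initial variables, so that $x_0=y_0$. Let $R$ be the polynomial ring over $K$ in all of them. Let

$$R_m=K[y_0,y_1,y_2,\dots][x_1,\dots,x_m],$$

and let $F_m$ be its fraction field. We use the following evident fact about a field extension $L\subset L'$ of $K$:

$$
\text{if } d\in L \text{ and } t\in L'\setminus L,\text{ then } t\neq0 \text{ and } d+c/t\notin L.\tag{$*$}
$$

Column $0$ consists of nonzero elements of $F_0$. If column $m$ consists of nonzero elements of $F_m$, then (2) and $(*)$, starting from $u_{m+1,0}=x_{m+1}$, give

$$
u_{m+1,n}\in F_{m+1}\setminus F_m\qquad(n\ge0).\tag{3}
$$

By induction, all iterates are well defined and nonzero.

By (2), $u_{m+1,n}u_{m+1,n+1}-c=d_{m,n}u_{m+1,n}$. Dividing by $u_{m+1,n+1}$ gives

$$
d_{m+1,n}=d_{m,n}\,\frac{u_{m+1,n}}{u_{m+1,n+1}}.\tag{4}
$$

### Reduction modulo an irreducible polynomial

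Fix an irreducible $p\in R$ that is not a scalar multiple of a variable. Call a rational function in lowest terms *regular* if $p$ does not divide its denominator, and a *unit* if $p$ divides neither its numerator nor its denominator. The regular functions form a ring, and reduction modulo $p$ is a homomorphism $f\mapsto\bar f$ from this ring to the fraction field of $R/pR$. A regular $f$ is a unit exactly when $\bar f\ne0$.

Let $M\geq0$ be the least index with $p\in R_M$. For $m\ge M$ let $k_m$ be the fraction field of $R_m/pR_m$. Since $R/pR=(R_m/pR_m)[x_{m+1},x_{m+2},\dots]$, we have

$$
\bar f\in k_m\ \text{ for every regular } f\in F_m,\qquad \bar x_{m+1}\notin k_m\qquad(m\ge M).\tag{5}
$$

**Proposition 2.** *The iterate $u_{m,n}$ is a unit whenever $m\notin\{M,M+1\}$. If $M=0$, every iterate is a unit.*

*Proof.* In Steps 1 and 2 we assume $M\ge1$.

**Step 1: the columns before $M$.** The polynomial $p$ involves $x_M$, so it divides no nonzero element of $R_{M-1}$. Hence every nonzero element of $F_{M-1}$ is a unit. In particular, the columns $m<M$ consist of units, and every $d_{M-1,n}$ is regular.

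**Step 2: every $d_{M+1,n}$ is regular.** Put $a_n=u_{M,n}$ and $b_n=u_{M+1,n}$, and define

$$P_n=\prod_{j=0}^n a_j,\qquad Q_n=\prod_{j=0}^n a_jb_j,\qquad P_{-1}=Q_{-1}=1.$$

Multiplying $a_{n+1}=d_{M-1,n}+c/a_n$ by $P_n$ gives

$$
P_{n+1}=d_{M-1,n}P_n+cP_{n-1},\qquad P_0=x_M.\tag{6}
$$

By Step 1, every $P_n$ is therefore a regular element of $F_M$.

Next put $z_n=b_n+c/a_n$. Equation (2) says that

$$z_{n+1}=a_n+\frac{c}{b_n}=z_n\,\frac{a_n}{b_n},$$

so $z_n=z_0P_{n-1}^2/Q_{n-1}$. Multiplying by $a_nQ_{n-1}$ gives the linear recurrence

$$Q_n+cQ_{n-1}=z_0P_nP_{n-1}.$$

Its solution is

$$
Q_n=(-c)^{n+1}+z_0S_n,\qquad S_n=\sum_{j=0}^n(-c)^{n-j}P_jP_{j-1}.\tag{7}
$$

Both $S_n$ and $z_0=x_{M+1}+c/x_M$ are regular, so $Q_n$ is regular. By (5), $\bar S_n\in k_M$ and $\bar z_0\notin k_M$. Thus $\bar z_0\bar S_n$ is either zero or outside $k_M$, and in neither case can it cancel the nonzero constant $(-c)^{n+1}$.

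Hence every $Q_n$ is a unit, and so is every $a_nb_n=Q_n/Q_{n-1}$. Applying (4) twice, we find that

$$d_{M+1,n}=d_{M-1,n}\,\frac{a_nb_n}{a_{n+1}b_{n+1}}$$

is regular.

**Step 3: the later columns.** Suppose that $m\ge M$ and that $d_{m,n}$ is regular for all $n$. We claim that each $u_{m+1,n}$ is regular with reduction outside $k_m$, and hence is a unit.

For $n=0$ this is (5). If it holds for $n$, then $u_{m+1,n+1}$ is regular by (2). Its reduction $\bar d_{m,n}+c/\bar u_{m+1,n}$ lies outside $k_m$ by (5) and $(*)$. This proves the claim.

By (4), every $d_{m+1,n}$ is now regular, so the argument repeats. All columns after column $m$ therefore consist of units.

If $M\ge1$, Step 2 allows us to start at $m=M+1$. If $M=0$, we start at $m=0$, since every $y_n$ is a unit and $d_{0,n}=y_n-c/y_{n+1}$ is regular. ∎

*Proof of Theorem 1.* By Proposition 2, the iterates whose reduced numerator or denominator is divisible by $p$ lie in two adjacent columns. By the same proposition for the transposed array, they also lie in two adjacent rows. So $p$ cannot occur in two iterates whose sites differ by at least two in some coordinate. This holds for every non-monomial irreducible $p$, which proves the theorem. ∎

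## 3. The complete factorization

Let $\Lambda$ be the ring of Laurent polynomials over $K$ in the initial variables, and put

$$\tau_{m,n}=\prod_{i=0}^m\prod_{j=0}^n u_{i,j}.$$

Then $\tau_{m,0}$ and $\tau_{0,n}$ are monomials, and

$$
u_{m,n}=\frac{\tau_{m,n}\,\tau_{m-1,n-1}}{\tau_{m-1,n}\,\tau_{m,n-1}}\qquad(m,n\ge1).\tag{8}
$$

This is the usual shape of the tau-function substitution. In [5], the corresponding factors are shown to be irreducible in a localization of $\Lambda$. The argument of Section 2 yields the result in $\Lambda$ itself.

**Corollary 3.** *For $m,n\ge1$, the $\tau_{m,n}$ are non-invertible, irreducible and pairwise non-associate elements of $\Lambda$. Consequently, two non-initial iterates are co-prime if and only if their sites differ by at least two in some coordinate.*

*Proof.* **Laurent property and distinctness.** Fix $p$ and $M$ as in Section 2. If $M=0$, every $\tau_{m,n}$ is a unit at $p$. If $M\ge1$, Proposition 2 shows that, up to a unit at $p$, the function $\tau_{m,n}$ equals $1$ for $m<M$, equals $P_n$ for $m=M$, and equals $Q_n$ for $m>M$. By Step 2, it is always regular, and it is a unit unless $m=M$.

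Since this holds for every $p$, the denominator of $\tau_{m,n}$ is a monomial, so $\tau_{m,n}\in\Lambda$. Moreover, if $p$ divides $\tau_{m,n}$, then $m=M$ is determined by $p$. By transposition, so is $n$. Thus distinct $\tau_{m,n}$ share no non-monomial factor.

**Irreducibility.** Fix $m\ge1$. Recurrence (6), applied to column $m$, gives

$$\tau_{m,n}=\tau_{m-1,n}\,(A_nx_m+B_n),\qquad A_n,B_n\in F_{m-1}.$$

Both coefficient sequences satisfy $X_{n+1}=d_{m-1,n}X_n+cX_{n-1}$, with $(A_{-1},A_0)=(0,1)$ and $(B_{-1},B_0)=(1,0)$.

Let $G_n=K(x_0,x_1,\dots)(y_1,\dots,y_n)$. The transpose of (3) shows that $d_{m-1,n}\in G_{n+1}\setminus G_n$. By induction $X_n\in G_n$, so $X_n\neq0$ implies $X_{n+1}\ne0$ for $n\ge0$. Since $A_0=1$ and $B_1=c$, both $A_n$ and $B_n$ are nonzero for $n\ge1$.

For $n\geq1$, then, $\tau_{m,n}$ is a polynomial in $F_{m-1}[x_m]$ of degree one with nonzero constant term. In particular it is not a monomial. Write

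$$\tau_{m,n}=\mu\,p_1\cdots p_r,\qquad r\ge1,$$

with $\mu$ a Laurent monomial and each $p_i\in R$ a non-monomial irreducible. By the first part, each $p_i$ lies in $R_m$ and has positive degree in $x_m$. No $p_i$ is divisible by $x_m$. Comparing lowest powers of $x_m$ shows that $\mu$ does not involve $x_m$, and comparing degrees then gives $r=1$.

**Sharpness.** Suppose that $m,n,m',n'\ge1$, with $|m-m'|\le1$ and $|n-n'|\le1$. By (8), the irreducible factor $\tau_{\min(m,m'),\,\min(n,n')}$ occurs with exponent $\pm1$ in both $u_{m,n}$ and $u_{m',n'}$. So these iterates are not co-prime. The converse is Theorem 1. ∎
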